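# Cohesive and electronic properties of GaN with a frozen $d$ shell: exponential accuracy from orbitals of finite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error made by freezing the Ga $3d$ shell of GaN, or any other filled shell, is studied analytically within Kohn-Sham theory. The atomic orbitals are passed through a filter which enlarges their radius by at most $L$, and are then frozen. The band-energy error is proved to be at most $\Delta_0/\cosh^2\kappa L$, where $\Delta_0$ is explicit and $\kappa^2$ is the energy separating the shell from the first *empty* level. No gap is needed between the shell and the valence bands, or at the Fermi level. The band edges also converge exponentially. The same exponent governs the self-consistent local-density energy, up to a term quadratic in the error of the potential used to prepare the orbitals. For an atom in an electron gas we prove a matching lower bound, so that the exponent is optimal. Published band energies give $\kappa\approx1$ bohr$^{-1}$ for GaN. Thus the resonance of Ga $3d$ with N $2s$ sets no limit on the accuracy of a calculation from which the $d$ bands have been removed.

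## I. INTRODUCTION

Gallium nitride is the standard example of a semiconductor whose semicore electrons cannot be ignored. Fiorentini, Methfessel, and Scheffler (FMS) [1] found that in the local-density approximation (LDA) its Ga $3d$ states resonate with N $2s$. Freezing and overlapping the cores reduced the lattice constant from 8.44 to 8.30 bohr. They traced this to the missing closed-shell repulsion, which they expected to be enhanced by the resonance, and concluded that full accuracy requires the $d$ electrons to be band states.

Later work reduced the error without making it controllable. With the $3d$ shell in the core, the lattice constant of GaN is off by $+0.9\%$ in the projector augmented-wave method and by $-0.4\%$ with ultrasoft pseudopotentials [2]. All-electron frozen-core calculations have been validated to better than 1 meV per atom for levels below $-200$ eV [3], ten times deeper than Ga $3d$.

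In this work we show that a shallow, resonant shell can be frozen to any accuracy with strictly localized orbitals, and we determine the optimal rate of convergence in their radius. All results are analytical; numbers for GaN are estimates from published data.

Section II contains the definitions and two tools, and Sec. III explains the difficulty caused by the resonance. The results are proved and compared with earlier work in Sec. IV, and applied to GaN in Sec. V. We work in Rydberg units, with band energies counted per spin.

## II. TECHNICALITIES

Let $H=-\nabla^2+V$ act in a periodic supercell of $N_c$ cells. We assume that $V$ is real and that $\|Vu\|\le c\|u\|_{H^1}$ uniformly in $N_c$. By Hardy's inequality this covers nuclear Coulomb potentials plus bounded terms. The eigenvalues are $\epsilon_1\le\epsilon_2\le\dots$. The projector on the lowest $N$ states is $P$, and $Q=1-P$. We fix an energy $\mu\le\epsilon_{N+1}$, the best choice being the first empty level itself.

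The frozen orbitals span an $m$-dimensional space $C$ in the domain of $H$, with projector $\Pi$. In a frozen-core calculation they are kept filled, and $N-m$ valence states are found in $C^\perp$. All orthogonality constraints are imposed, so the closed-shell repulsion is included. The error is

$$\Delta(C)=\min_{\gamma\ge\Pi}\mathrm{Tr}\,H(\gamma-P)\ \ge 0, \tag{1}$$

where $\gamma$ runs over projectors of rank $N$.

Choose an energy $E_c<\mu$, in practice just above the shell. Let $P_c$ project on the levels $\epsilon_i\le E_c$, and put

$$\kappa=\sqrt{\mu-E_c},\qquad \eta=\min_{\chi\in C,\ \|\chi\|=1}\|P_c\chi\| . \tag{2}$$

Our only assumption on the shell is $\eta>0$. The energy $E_c$ need not lie in a gap, and any number of valence levels may lie below it.

Define $T$ by $TP_c\chi=(1-P_c)\chi$ for $\chi\in C$, with $T=0$ on the orthogonal complement of $P_cC$. Then $1+\|T\|^2=\eta^{-2}$. With matrix elements taken between eigenstates of $H$, let

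$$\Delta_0=\sum_{j>N}\ \sum_{\epsilon_i\le E_c}(\epsilon_j-\epsilon_i)\,|T_{ji}|^2 . \tag{3}$$

These constants cannot become singular at a resonance. If the largest expectation value $\bar\epsilon$ of $H$ in $C$ is below $E_c$, then

$$\eta^2\ge\frac{E_c-\bar\epsilon}{E_c-\epsilon_1},\qquad \Delta_0\le\frac{m(\bar\epsilon-\epsilon_1)}{\eta^2}. \tag{4}$$

The first bound follows from $\bar\epsilon\ge\epsilon_1x+E_c(1-x)$, with $x=\|P_c\chi\|^2$. For the second, write $T=(1-P_c)\Pi J$ with $\|J\|=1/\eta$, which gives $\Delta_0\le\eta^{-2}\,\mathrm{Tr}\,\Pi(H-\epsilon_1)$. If the deep core states are included in $C$ as exact eigenstates, $T$ annihilates them. In that case $\epsilon_1$ in Eq. (4) can be replaced by the bottom of the valence range.

The orbitals we shall freeze are

$$\chi_L=F(H)\chi,\qquad F(\epsilon)=\cos\!\big(L\sqrt{\epsilon-\mu}\big),\qquad C_L=F(H)\,C . \tag{5}$$

Above $\mu$ we have $|F|\le1$, while below it $F=\cosh(L\sqrt{\mu-\epsilon})$. Since $F>0$ on the range of $P_c$, the space $C_L$ has dimension $m$.

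*Finite range.* The orbital $\chi_L$ vanishes farther than $L$ from the support of $\chi$, and depends only on the potential within that distance. To see this, note that $u(t)=\cos(t\sqrt{H-\mu})\chi$ solves the wave equation

$$\ddot u=\nabla^2u-(V-\mu)u,\qquad u(0)=\chi,\quad \dot u(0)=0 .$$

On pairs $(u,\dot u)\in H^1\times L^2$ the potential term is a bounded perturbation, so the Dyson series converges. Each of its terms consists of multiplications by $V-\mu$ and of free propagations at unit speed, of total duration $L$. Both statements follow.

*A trial state.* Let $Z$ map occupied states to empty ones, with $ZP\chi=Q\chi$ for every frozen orbital $\chi$. The projector $\gamma_Z$ on the vectors $p+Zp$, with $p$ occupied, has rank $N$ and contains the frozen space. Write the singular-value decomposition as $Z=\sum_\alpha\tan\theta_\alpha|q_\alpha\rangle\langle p_\alpha|$. Then $\gamma_Z$ is obtained from $P$ by replacing each $p_\alpha$ with

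$$\phi_\alpha=p_\alpha\cos\theta_\alpha+q_\alpha\sin\theta_\alpha .$$

Put $\omega_\alpha=\langle q_\alpha|H|q_\alpha\rangle-\langle p_\alpha|H|p_\alpha\rangle\ge0$. Since $\langle p_\alpha|H|q_\alpha\rangle=0$,

$$\mathrm{Tr}\,H(\gamma_Z-P)=\sum_\alpha\omega_\alpha\sin^2\theta_\alpha\le\sum_\alpha\omega_\alpha\tan^2\theta_\alpha=\sum_{j>N,\ i\le N}(\epsilon_j-\epsilon_i)|Z_{ji}|^2 . \tag{6}$$

## III. BACKGROUND

The obvious way to remove the $d$ bands exactly is to freeze their Wannier functions. At a resonance this loses all exponential locality.

Consider N $s$ and Ga $d$ orbitals on the zincblende lattice, with level separation $\delta$ and nearest-neighbor integral $V_{sd\sigma}$. For $\mathbf k=(k,0,0)$ the $s$ state couples only to $d_{yz}$. Summing over the four bonds gives a matrix element $(4i/\sqrt3)V_{sd\sigma}\sin(ka_0/4)$, so the hybrid bands are split by

$$\Big[\delta^2+\tfrac{64}{3}V_{sd\sigma}^2\sin^2(ka_0/4)\Big]^{1/2}.$$

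The projector on the five $d$-like bands therefore has a branch point at $k=ik_0$, where $\sinh(k_0a_0/4)=\sqrt3\,|\delta|/(8|V_{sd\sigma}|)$. Their Wannier functions cannot decay at a rate exceeding $k_0$ [4], and $k_0\to0$ at resonance.

However, Eq. (1) vanishes for *any* subspace of the occupied states. A frozen orbital may mix Ga $3d$ with N $2s$ or $2p$ at no cost. Only its content of empty states has to be suppressed, and the filter (5) is chosen for that purpose.

## IV. RESULTS

**Result 1 (band energy and eigenvalues).** *For every $L\ge0$,*

$$0\le\Delta(C_L)\le\frac{\Delta_0}{\cosh^2\kappa L}. \tag{7}$$

*Let $\epsilon'_1\le\epsilon'_2\le\dots$ be the eigenvalues of $H$ projected on $C_L^\perp$. For each level $\epsilon_n>E_c$,*

$$0\le\epsilon_n-\epsilon'_{n-m}\le\frac{\cosh^2\kappa_nL}{\cosh^2\kappa L}\sum_{j\ge n}\ \sum_{\epsilon_i\le E_c}(\epsilon_n-\epsilon_i)|T_{ji}|^2, \tag{8}$$

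*where $\kappa_n^2=\max(\mu-\epsilon_n,0)<\kappa^2$.*

For lattice-periodic $C$, both bounds also hold separately at each $\mathbf k$ point.

*Proof.* Every vector of $C_L$ has the form $u+T_Lu$, with $u=F(H)P_c\chi$ and

$$(T_L)_{ji}=\frac{F(\epsilon_j)}{F(\epsilon_i)}\,T_{ji}\qquad(\epsilon_i\le E_c<\epsilon_j). \tag{9}$$

Hence $Z=QT_LP_c$ is admissible in Eq. (6). For $j>N$ we have $|F(\epsilon_j)|\le1$, and for $\epsilon_i\le E_c$ we have $F(\epsilon_i)\ge\cosh\kappa L$. This proves Eq. (7).

The left inequality in Eq. (8) is Cauchy interlacing. For the right one, let $P_{\ge n}$ project on the states $j\ge n$, and put $Y=P_{\ge n}T_LP_c$. For $q$ in the range of $P_{\ge n}$, the vector $\psi=q-Y^\dagger q$ is orthogonal to every $u+T_Lu$. These vectors form a subspace of codimension $n-m-1$ in $C_L^\perp$. Since $\|q\|\le\|\psi\|$, they satisfy

$$\langle\psi|H-\epsilon_n|\psi\rangle\ge-\langle Y^\dagger q|\epsilon_n-H|Y^\dagger q\rangle\ge-\|\psi\|^2\sum_{j,i}(\epsilon_n-\epsilon_i)|Y_{ji}|^2 .$$

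The max-min principle, together with $|F(\epsilon_j)|\le\cosh\kappa_nL$ for $j\ge n$, gives Eq. (8). ∎

We next include self-consistency, and allow the orbitals to be prepared with an approximate potential. Let $E[\gamma]$ be the spin-unpolarized LDA energy per cell of a lattice-periodic projector of rank $N$. We assume that its minimizer $P$ fills the lowest $N$ levels of its own Hamiltonian $H$. We also assume that the exchange-correlation energy per volume is $C^1$ for $n\ge0$ and $C^2$ for $n>0$, with second derivative bounded above. This holds for the Vosko-Wilk-Nusair form used by FMS, whose curvature is negative at both low and high density.

The orbitals span a lattice-periodic space and are filtered with a periodic reference Hamiltonian $H_r=-\nabla^2+V_r$, where $|V_r-V|\le w$. Accordingly $P_c$, $\eta$, $T$, and $C_L$ now refer to $H_r$, while $P$, $Q$, and $\epsilon_j$ still refer to $H$. Let $E_L$ be the minimum of $E[\gamma]$ with $C_L$ frozen.

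**Result 2 (self-consistent energy).** *For $w\le\min(1,\eta\kappa^2/2)$ and every $L\ge0$,*

$$0\le E_L-E[P]\le K\left(\frac1{\cosh^2\kappa L}+w^2\right). \tag{10}$$

*The constant $K$ depends only on the unit cell, the bounds assumed on $V$ and on the functional, and the numbers $m/N_c$, $\eta$, $\kappa$, $\bar\epsilon-\epsilon_1$, and $\epsilon_{N+1}-\epsilon_1$. It involves neither the fundamental gap nor the spacing between core and valence levels.*

*Proof.* The left inequality is the variational principle. Below, $c$ denotes constants of the same kind as $K$. We write $h=H-\epsilon_1+1$, $\|u\|_h=\|h^{1/2}u\|$, and $\sigma=w+1/\cosh\kappa L$. The norm $\|\cdot\|_h$ is equivalent to the $H^1$ norm and to the norm defined by $H_r-\epsilon_1+2$.

*First*, we compare the two Hamiltonians. For $E_c\le t<\mu$, let $P^r_t$ project on the levels of $H_r$ up to $t$. The operator $X=QP^r_t$ satisfies $HX-XH_r=Q(V-V_r)P^r_t$, so that

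$$X=\int_0^\infty e^{-sH}Q(V-V_r)P^r_t\,e^{sH_r}\,ds .$$

This gives the Davis-Kahan bound [5] $\|X\|\le w/(\mu-t)$. Inserting it in $hX=Q(V-V_r)P^r_t+X(H_r-\epsilon_1+1)$, and using $h\ge1$, we obtain

$$\|h^{1/2}QP^r_t\|\le\frac{cw}{\mu-t}. \tag{11}$$

*Second*, take a unit vector $\chi=u+T_Lu$ in $C_L$. We have $|F|\le\cosh\kappa L$ above $E_c$ and $F\ge\cosh\kappa L$ below it. Hence $\|T_L\|\le\|T\|$, and $\eta\le\|u\|\le1$. It follows that

$$\|P\chi\|\ge\|P_c\chi\|-\|P_cQ\chi\|\ge\eta-w/\kappa^2\ge\eta/2 . \tag{12}$$

By Eq. (11), $\|Qu\|_h\le cw$. Write $T_Lu=F(H_r)v$, where $v=TF(H_r)^{-1}u$ satisfies $\|v\|_h\le c/\cosh\kappa L$. Split $v$ into three spectral parts of $H_r$, at the energies $\mu-\kappa^2/4$ and $\mu-\min(\kappa^2/4,L^{-2})$. On these parts $|F|$ is at most $\cosh\kappa L$, $\cosh(\kappa L/2)$, and $\cosh1$, respectively. Applying Eq. (11) to the first two and the norm equivalence to the third gives

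$$\|Q\chi\|_h\le cw+cw\max(4\kappa^{-2},L^2)\frac{\cosh(\kappa L/2)}{\cosh\kappa L}+\frac{c}{\cosh\kappa L}\le c\sigma . \tag{13}$$

*Third*, define $ZP\chi=Q\chi$ on $C_L$, with $Z=0$ on the complement of $PC_L$. By Eqs. (12) and (13), $\|h^{1/2}Z\|\le c\sigma$. The operator $Z$ has rank at most $m$ and commutes with lattice translations, so its singular vectors can be taken to be Bloch functions. Since $\|p_\alpha\|_h\le\|q_\alpha\|_h$ and $\|p_\alpha\|_h\le c$,

$$\omega_\alpha\sin^2\theta_\alpha\le c\sigma^2,\qquad\|\phi_\alpha-p_\alpha\|_h\le c\sigma,\qquad\|\phi_\alpha+p_\alpha\|_h\le c .$$

The density change from $P$ to $\gamma_Z$ obeys $|\delta n|\le2\sum_\alpha|\phi_\alpha-p_\alpha|\,|\phi_\alpha+p_\alpha|$. Hölder's inequality and the embedding $H^1\subset L^4$ in one cell then give $\|\delta n\|_{L^2(\mathrm{cell})}\le c\,(m/N_c)\,\sigma$.

Finally, $\delta n$ is periodic with zero mean, so its Hartree energy per cell is at most $c\|\delta n\|^2_{L^2(\mathrm{cell})}$. The exchange-correlation remainder has the same upper bound by assumption. Therefore

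$$E[\gamma_Z]-E[P]\le\frac2{N_c}\sum_\alpha\omega_\alpha\sin^2\theta_\alpha+c\|\delta n\|^2_{L^2(\mathrm{cell})}\le c\sigma^2 ,$$

which is Eq. (10). ∎

To see whether other orbitals could do better, consider one atom in an infinite electron gas with Fermi energy $\mu>0$. Let $V$ be spherical and of finite range, with $r|V|$ bounded. Let $\epsilon_d<0$ be the lowest bound level of angular momentum $l$, as $3d$ is for $l=2$ in Ga. The error of freezing a normalized orbital $\chi$ is the infimum of $\mathrm{Tr}(H-\mu)(\gamma-P)$ over projectors $\gamma\ge|\chi\rangle\langle\chi|$ with $\gamma-P$ of finite rank. Let $\Delta_{\rm opt}(R)$ be the infimum of this error over *all* orbitals of angular momentum $l$ that vanish for $r>R$.

**Result 3 (optimality).** *With $\kappa=\sqrt{\mu-\epsilon_d}$, there are constants $c_1,c_2>0$ such that, for all $R\ge1$,*

$$c_1e^{-2\kappa R}\le\Delta_{\rm opt}(R)\le c_2e^{-2\kappa R}. \tag{14}$$

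*Proof.* For the upper bound, take a smooth $\chi$ of radius 1 that overlaps the bound state $\varphi_d$, and put $L=R-1$. The rank-one operator

$$Z=\frac{|Q\chi_L\rangle\langle\varphi_d|}{\langle\varphi_d|\chi\rangle\cosh\kappa L}$$

satisfies $ZP\chi_L=Q\chi_L$. The argument of Eq. (6) then bounds the error by $\langle\chi|Q(H-\epsilon_d)|\chi\rangle/(|\langle\varphi_d|\chi\rangle|^2\cosh^2\kappa L)$.

For the lower bound, let $\chi$ be any admissible orbital. We have

$$\mathrm{Tr}(H-\mu)(\gamma-P)=\mathrm{Tr}\,(H-\mu)Q\gamma Q+\mathrm{Tr}\,(\mu-H)P(1-\gamma)P\ \ge\ A,$$

where $A=\langle\chi|Q(H-\mu)|\chi\rangle$.

We use the standard radial eigenfunction expansion [6]. The regular solution $u(\epsilon,r)\sim r^{l+1}/(2l+1)!!$ is entire in $\epsilon=k^2$ and is bounded by $cr^{l+1}e^{|k|r}$. If $f(\epsilon)$ is its integral against the reduced radial function of $\chi$, the energy distribution of $\chi$ is $|f|^2d\rho$. The measure $\rho$ is finite on bounded sets. It consists of point masses at the bound levels and of $(2/\pi)k^{2l+2}|\mathcal J(k)|^{-2}dk$ for $k>0$. The Jost function $\mathcal J$ is continuous there and tends to 1 at infinity.

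Put $\epsilon=\mu+q^2$. Above $\mu$ we have $k\,dk=q\,dq$ and $k\ge\max(q,\sqrt\mu)$, so $d\rho\ge cq^2dq$ with $c>0$. Hence the even entire function $g(q)=q^2f(\mu+q^2)$ satisfies

$$\int_{-\infty}^\infty|g|^2dq\le cA .$$

It has exponential type at most $R$, because $|k|\le|q|+\sqrt\mu$. By the Paley-Wiener theorem its Fourier transform is supported in $[-R,R]$. The Schwarz inequality then gives $|g|^2\le cAe^{2\kappa R}$ on the circle $|q|=\kappa$.

By the maximum principle, $|f(\epsilon)|^2\le c\kappa^{-4}Ae^{2\kappa R}$ throughout the disk $|\epsilon-\mu|\le\kappa^2$. This disk contains the whole spectrum of the channel below $\mu+\kappa^2$. The weight of $\chi$ above that energy is at most $A/\kappa^2$. Normalization thus requires $1\le cAe^{2\kappa R}+A/\kappa^2$, which proves the lower bound. ∎

The optimal $\kappa$ exceeds the decay constant $\sqrt{-\epsilon_d}$ of the bound state itself. This is possible because occupied valence states can be admixed to cancel its tail.

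We now compare with earlier work. Von Barth and Gelatt [7] showed that the frozen-core error is of second order in the change of the core density, but their argument provides no parameter with which to reduce it. The frozen-core scheme of Eq. (1), with atomic orbitals, is that of Refs. [3,8]. The relaxed-core method [9] updates the core in a spherical potential. Dynamical pseudopotentials [10] improve the scattering properties of the individual atom. None of these works bounds the error of freezing a resonant shell.

The known zero-temperature decay rates of Wannier functions and density matrices [4,11,12] depend on a gap bordering the states in question, and vanish with it. In metals, exponentially localized functions whose span contains the occupied bands do not exist in general [13]. Equations (7) and (10) escape these restrictions because the frozen space need only lie nearly *inside* the occupied space.

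Our tools are known ones. Finite propagation speed was applied to functions of the Laplacian in Ref. [14]. The function $F$ is the continuum Chebyshev filter of antenna theory [15]. Equation (9) is the usual mechanism of filtered subspace iteration [16], and energy filters have been used to build localized basis sets [17]. To our knowledge, the gap-independent bounds (7), (8), and (10) and the sharp rate (14) are new.

## V. EFFECTS OF THE $d$ SHELL IN GaN

### A. Cohesive properties

The resonance does not enhance the error even for unfiltered orbitals. Choose an orthonormal basis $\chi_\alpha$ of $C$ that diagonalizes $\Pi H\Pi$, with eigenvalues $\bar\epsilon_\alpha$ and residuals $r_\alpha=(H-\bar\epsilon_\alpha)\chi_\alpha$. Let $\nu>\bar\epsilon$ be a Fermi level of the frozen-core calculation. Then

$$\Delta(C)\le\sum_\alpha\frac{\|r_\alpha\|^2}{\nu-\bar\epsilon_\alpha}. \tag{15}$$

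To prove this, put $b_\alpha=\nu-\bar\epsilon_\alpha$ and $y_\alpha=b_\alpha^{1/2}\chi_\alpha-b_\alpha^{-1/2}r_\alpha$. Expansion verifies the identity

$$H-\nu=(1-\Pi)(H-\nu)(1-\Pi)+\sum_\alpha\frac{|r_\alpha\rangle\langle r_\alpha|}{b_\alpha}-\sum_\alpha|y_\alpha\rangle\langle y_\alpha| ,$$

a form of Löwdin partitioning [18]. Take its trace with $P$. The first term gives at least the frozen-core valence energy measured from $\nu$, and the second is nonnegative. The third gives at least $-\sum_\alpha(b_\alpha+\|r_\alpha\|^2/b_\alpha)$. Adding the three yields Eq. (15).

The closed-shell repulsion has no resonant denominator either. Two filled real orbitals with overlap $S$ have the energy $(H_{11}+H_{22}-2SH_{12})/(1-S^2)$ [18], which involves the sum of the levels and not their difference. The repulsion must be included, as FMS found, but this calls for orthogonality rather than for $d$ bands.

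For GaN we place $E_c$ at the top of the $s$-$d$ complex and $\mu$ at the conduction-band minimum. The gap between the $d$ and $sp$ bands is 5.4 eV [1], the upper valence bands are about 6 eV wide [2], and the fundamental gap is 2.0 eV [1]. Thus $\kappa\approx0.99$ bohr$^{-1}$. For $L$ equal to one bond length, 3.65 bohr, the bounds on the energy and on the conduction edge drop by a factor of about 350. The bound on the valence edge drops by about 75.

The lattice constant converges as well. Let $\delta E$ bound the error (10) at the all-electron equilibrium volume $\Omega_0$, and let $\Omega_L$ be the frozen-core equilibrium volume. Then

$$E(\Omega_L)\le E_L(\Omega_L)\le E_L(\Omega_0)\le E(\Omega_0)+\delta E .$$

In the harmonic range this means $|\delta a_0/a_0|\le(2\delta E/9B\Omega_0)^{1/2}$. The bulk modulus and volume of FMS give $B\Omega_0=27.5$ eV, so an error of 1 meV per cell limits the shift to 0.3%. We have not evaluated $\Delta_0$, $K$, or $w$ for GaN, and make no numerical prediction of its lattice constant.

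### B. Wavefunctions

The filtered orbitals are not orthonormal, and the filter strongly amplifies any admixture of deep core states. When those states belong to $C$, they can be projected out without changing $C_L$. The remaining $\chi\in C$ then satisfy

$$\eta\cosh\kappa L\le\|\chi_L\|/\|\chi\|\le\cosh\kappa_bL,$$

where $\kappa_b^2$ is the distance from the valence-band bottom to $\mu$. The 16.0 eV valence width of GaN [1] gives $\kappa_b=1.15$ bohr$^{-1}$, so at one bond length the two bounds differ by only about $1.8/\eta$. This ratio grows with $L$, and we claim no comparable localization after orthonormalization.

Unlike free-atom cores, the orbitals depend on their surroundings. For fixed $\mu$ this dependence stops exactly at the edge of their support, so two sites with the same potential inside that radius have identical orbitals. They remain all-electron functions, and the construction does not by itself provide a soft pseudopotential.

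## VI. SUMMARY

A filled shell can be removed from the band problem with an energy error of order $e^{-2\kappa L}$, using orbitals that extend a distance $L$ beyond the atomic ones. The rate is fixed by the distance from the shell to the first empty level. It holds at exact resonance with valence states, in the absence of a fundamental gap, and at self-consistency, where an error in the reference potential enters only quadratically. For an embedded atom no choice of orbitals achieves a faster rate.

In GaN, the Ga $3d$-N $2s$ resonance reshapes the lower valence bands, but it does not oblige one to treat the $d$ electrons as band states in order to obtain the total energy, the lattice constant, or the band edges.

## REFERENCES

1. V. Fiorentini, M. Methfessel, and M. Scheffler, Phys. Rev. B **47**, 13353 (1993).
2. R. Cherian and P. Mahadevan, arXiv:0705.3434.
3. V. W.-z. Yu, J. Moussa, and V. Blum, J. Chem. Phys. **154**, 224107 (2021).
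4. W. Kohn, Phys. Rev. **115**, 809 (1959); J. des Cloizeaux, Phys. Rev. **135**, A685 (1964).
5. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
6. R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, New York, 1982), Chap. 12.
7. U. von Barth and C. D. Gelatt, Phys. Rev. B **21**, 2222 (1980).
8. K. Koepernik and H. Eschrig, Phys. Rev. B **59**, 1743 (1999).
9. M. Marsman and G. Kresse, J. Chem. Phys. **125**, 104101 (2006).
10. M. Quinzi, T. Chiarotti, and N. Marzari, arXiv:2605.04673.
11. S. Ismail-Beigi and T. A. Arias, Phys. Rev. Lett. **82**, 2127 (1999).
12. M. Benzi, P. Boito, and N. Razouk, SIAM Rev. **55**, 3 (2013).
13. H. Cornean, D. Gontier, A. Levitt, and D. Monaco, Ann. Henri Poincaré **20**, 1367 (2019).
14. J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom. **17**, 15 (1982).
15. G. J. van der Maas, J. Appl. Phys. **25**, 121 (1954).
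16. Y. Zhou, Y. Saad, M. L. Tiago, and J. R. Chelikowsky, J. Comput. Phys. **219**, 172 (2006).
17. M. J. Rayson and P. R. Briddon, Phys. Rev. B **80**, 205104 (2009).
18. P.-O. Löwdin, J. Chem. Phys. **18**, 365 (1950); **19**, 1396 (1951).
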